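\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\e{\varepsilon}\def\s{\sigma}\def\g{\gamma}\def\f{\varphi}\def\p{\partial}
\def\A{\mathcal A}\def\C{\mathcal C}\def\K{\mathcal K}\def\OO{\mathcal O}\def\SS{\mathcal S}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}

\title{Degenerate diffusions in small tubes:\\ exact asymptotics and the Onsager--Machlup functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find an asymptotic equivalent, as $\e\to0$, for the probability that a degenerate diffusion stays within Euclidean or Riemannian distance $\e$ of a skeleton path up to a fixed time. Under a constant rank assumption it is $K\exp(-A/\e^2-B/\e)$. The term $B/\e$, absent in the elliptic case, is a trace norm of the first order Lie brackets. Under the first order strong H\"ormander condition we obtain the Onsager--Machlup Lagrangian, and the exact exponential rate around every smooth curve. Without this condition $K$ contains a factor which is not local in time, and a Lagrangian need not exist. For the remaining smooth curves we find the order of decay, which is governed by the derived flag of the diffusion vector fields.
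\end{abstract}

\tableofcontents

\section{Introduction}

Consider the diffusion in $\R^n$ given by the Stratonovich equation
\begin{equation}\label{sde}
dX_t=\sum_{j=1}^d\s_j(t,X_t)\circ dW^j_t+b(t,X_t)\,dt,\qquad X_0=\g_0,
\end{equation}
where $\g:[0,T]\to\R^n$ is a smooth curve. Let $d_g$ be the distance of a Riemannian metric $g$, for instance the Euclidean one. Our subject is the behavior as $\e\to0$ of
\[
P_\e(\g)=\P\big(d_g(X_t,\g_t)<\e\ \text{ for all }t\le T\big).
\]
The support theorem of Stroock and Varadhan \cite{SV} says for which curves these numbers are all positive. To find an asymptotic equivalent is the problem of Onsager and Machlup \cite{OM}. For the elliptic generator $\frac12\Delta_g+\bar b$ it was solved by Takahashi and Watanabe \cite{TW} and by Fujita and Kotani \cite{FK}:
\begin{equation}\label{TW}
P_\e(\g)\sim C\exp\Big(-\frac{\lambda T}{\e^2}-\int_0^T\Big[\frac12|\dot\g-\bar b|^2+\frac12\dv\bar b-\frac1{12}\mathrm{Scal}\Big]dt\Big).
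\end{equation}
We solve it for degenerate noise. We assume that the $\s_j$ are linearly independent along $\g$, and that together with the brackets $[\s_i,\s_j]$ they span a space of constant dimension. The curve is called a \emph{skeleton} if $\dot\g-b$ lies in the span of the $\s_j$. The results are the following.

\begin{description}
\item[\normalfont\textsc{[exact asymptotics]}] For every smooth skeleton,
\[
P_\e(\g)\sim K(\g)\exp\Big(-\frac{A(\g)}{\e^2}-\frac{B(\g)}\e\Big),\qquad 0<K(\g)<\infty,
\]
and $B(\g)>0$ exactly when some bracket $[\s_i,\s_j]$ leaves the span of the $\s_j$. No H\"ormander condition is needed. The result also holds if $\dot\g-b$ has a component along these brackets which vanishes at time $T$ (Theorem \ref{main}).
\item[\normalfont\textsc{[the Lagrangian]}] If the $\s_j$ and $[\s_i,\s_j]$ span $\R^n$, then on skeletons $K$ is given by a Lagrangian of the same form as in \eqref{TW} (Theorem \ref{OMth}). Under a weak H\"ormander condition this can fail, already for additive noise in the plane (Theorem \ref{add}).
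\item[\normalfont\textsc{[other curves]}] If $\dot\g-b$ needs $\nu\ge2$ steps of the derived flag of the $\s_j$, then $-\log P_\e(\g)$ is of order $\e^{-2\nu}$ (Theorem \ref{deep}).
\end{description}

Our starting point is the work of Bally, Caramellino and Pigato. In \cite{BCP1} they estimate the density in small time under the first order strong H\"ormander condition. Their purpose, carried out in \cite{BCP2}, is to bound the probability of tubes around skeletons. See also \cite{BFM} for locally elliptic It\^o processes and \cite{Pi} for a weak H\"ormander case. The tubes of \cite{BCP2,Pi} are non-isotropic. The estimates hold for a fixed small radius, but the upper and lower bounds have different constants in the exponent, so they do not give the relative likelihood of two paths.

Formula \eqref{TW} has been extended to other norms and to rougher curves, see \cite{Ca,LZ}. In the degenerate case, Onsager--Machlup functionals have been studied for systems of kinetic type with additive noise \cite{AB,LG}, and on the Heisenberg group for non-Riemannian tubes \cite{CG}. To our knowledge no equivalent of $P_\e(\g)$ was known for any diffusion with $B(\g)>0$.

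The mechanism is as follows. The noise acts along a $d$-dimensional section of the ball, and the section through the center is the least costly. This creates a confining potential in the other directions. The first order brackets act against it, and we get a harmonic oscillator with energy of order $1/\e$. The remaining directions move so slowly that they keep a memory of the whole path. An oscillator appears for a similar reason in the spectrum of thin Euclidean domains \cite{FS,BF}. We borrow from \cite{FK} the idea of treating the tube as a singular perturbation problem, and from \cite{PSV} the method of perturbed test functions. The approximation of a curve by iterated commutators in Section \ref{secdeep} is classical in control theory \cite{Liu}; its cost for tubes in the control distance is studied in \cite{Je}.

Section \ref{settings} contains the precise statements. Theorem \ref{main} is proved in Section \ref{secmain}, the constant $K$ is identified in Section \ref{secOM}, and Section \ref{secdeep} treats the other curves. Two auxiliary lemmas are proved in the appendices.

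\section{Notations and main results}\label{settings}

The coefficients, the metric and the curve are $C^\infty$. No growth condition is needed, because $X$ is stopped when it leaves the tube. Scalar products and divergences refer to $g$. We set $D_t=\mathrm{Span}\{\s_j(t,\g_t)\}$ and split the tangent space at $\g_t$ orthogonally as
\[
\R^n=D_t\oplus E_t\oplus F_t,\qquad D_t\oplus E_t=\mathrm{Span}\{\s_j(t,\g_t),\,[\s_i,\s_j](t,\g_t)\}.
\]

\begin{assumption}\label{ass}
For every $t\in[0,T]$ one has $\dim D_t=d\ge1$, and $m=\dim E_t$ does not depend on $t$.
\end{assumption}

The H\"ormander condition of \cite{BCP1,BCP2} reads $F_t=\{0\}$. Let $\C_t:D_t\times D_t\to E_t$ be the antisymmetric bilinear map such that $\C_t(\s_i,\s_j)$ is the component of $[\s_i,\s_j](t,\g_t)$ in $E_t$. On the unit ball $\{|\eta|<1\}$ of $D_t$, let $e_j$ be the derivative along the constant vector $\s_j(t,\g_t)$. For $k\in E_t$ we define
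\begin{equation}\label{Hk}
H_t(k)=\frac12\sum_{j=1}^d\big(e_j+k\cdot A_j(\eta)\big)^2,\qquad A_j(\eta)=\tfrac12\,\C_t(\eta,\s_j).
\end{equation}
Notice that $e_jA_j=0$. Let $\Lambda_t(k)$ be the principal Dirichlet eigenvalue of $H_t(k)$, and $\f_{t,k}>0$ the eigenfunction with $\int\f_{t,k}^2=1$. We write $\lambda_t=-\Lambda_t(0)>0$. By Lemma \ref{eig}, the Hessian of $\Lambda_t$ is positive definite, and $\nabla\Lambda_t$ is a diffeomorphism of $E_t$ which fixes $0$.

Let $v_t$ be the component of $\dot\g_t-b(t,\g_t)$ in $E_t$. We define $k_t$ by $\nabla\Lambda_t(k_t)=v_t$, and we set $\f_t=\f_{t,k_t}$,
\begin{equation}\label{Ibeta}
\begin{gathered}
I_t=k_t\cdot v_t-\Lambda_t(k_t)=\sup_k\big(k\cdot v_t-\Lambda_t(k)\big)\ge\lambda_t,\\
\Sigma_t=\nabla^2\Lambda_t(k_t),\qquad \beta_t=\sqrt{I_t/2}\,\tr\Sigma_t^{1/2},\qquad \Omega_t=\sqrt{2I_t}\,\Sigma_t^{-1/2},
\end{gathered}
\end{equation}
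and
\[
K_0=2^{m/2}\Big(\frac{\det\Omega_0}{\det\Omega_T}\Big)^{1/4}\f_0(0)\int\f_T(\eta)\,d\eta .
\]
If $m=0$, then $\beta_t=0$ and the determinants are equal to $1$.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and suppose that $\dot\g_t-b(t,\g_t)\in D_t\oplus E_t$ for all $t$.
\begin{enumerate}
\item[(1)] As $\e\to0$, $\ \log P_\e(\g)=-\e^{-2}\int_0^TI_t\,dt+O(\e^{-1})$.
\item[(2)] If $v_T=0$, in particular if $\g$ is a skeleton, then
\[
P_\e(\g)=\big(K(\g)+o(1)\big)\exp\Big(-\frac1{\e^2}\int_0^TI_t\,dt-\frac1\e\int_0^T\beta_t\,dt\Big),
\]
where
\begin{equation}\label{Kg}
K(\g)=K_0\,\E\exp\Big(-\int_0^T\big(I_t|w_t|^2+\ell_t\cdot w_t+c_t\big)dt\Big)\in(0,\infty).
\end{equation}
Here $w$ is the Gaussian process in $\R^{n-d-m}$ which solves
\[
dw_t=(M_tw_t+a_t)\,dt+\Gamma_t^{1/2}dB_t,\qquad w_0=0,
\]
$B$ being a Brownian motion. The smooth deterministic coefficients $\Gamma\ge0$, $M$, $a$, $\ell$, $c$ are given by \eqref{defK}--\eqref{formK}.
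\end{enumerate}
\end{theorem}

We make $K(\g)$ more explicit in two cases. Write the generator as $\SS_t+\bar b$, with
\[
\SS_tf=\frac12\sum_j\dv\big((\s_jf)\,\s_j\big),\qquad \bar b=b-\frac12\sum_j(\dv\s_j)\,\s_j .
\]
For a skeleton, define the control $u_t\in\R^d$ by $\dot\g_t=\bar b(t,\g_t)+\sum_ju^j_t\s_j(t,\g_t)$.

\begin{theorem}\label{OMth}
Let Assumption \ref{ass} hold with $F_t=\{0\}$, and let $\g$ be a skeleton. Then
\[
P_\e(\g)\sim K_0\exp\Big(-\int_0^T\Big[\frac{\lambda_t}{\e^2}+\frac{\beta_t}\e+\frac12|u_t|^2+\frac12\dv\bar b(t,\g_t)+V(t,\g_t)\Big]dt\Big).
\]
The number $V(t,x)$ depends only on $g$ and the $\s_j(t,\cdot)$ near $x$. It is characterized by the same formula for the constant curve $x$ and the generator $\SS_t$, frozen at time $t$.
\end{theorem}

The second case is additive noise. Let $\lambda$ and $\f$ be the first Dirichlet eigenvalue and the normalized positive eigenfunction of $-\frac12\Delta$ in the unit ball of $\R^d$. We set
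\[
s=\int\eta_1^2\f^2\,d\eta,\qquad \varkappa=2\int\eta_1\f\,\big(-\tfrac12\Delta-\lambda\big)^{-1}(\eta_1\f)\,d\eta>0,
\]
the inverse being taken on the orthogonal complement of $\f$.

\begin{theorem}\label{add}
Let $g$ be Euclidean and let $\s_1,\dots,\s_d$ be the first $d$ coordinate vectors. Write $x=(x',x'')$ and $b=(b',b'')$ in $\R^d\times\R^{n-d}$.
\begin{enumerate}
\item[(1)] For every skeleton, $P_\e(\g)\sim K(\g)e^{-\lambda T/\e^2}$ with
\begin{gather*}
K(\g)=\f(0)\Big(\int\f\Big)\exp\Big(-\frac12\int_0^T\big(|u_t|^2+\dv_{x'}b'\big)dt\Big)\,\E\exp\Big(-\lambda\int_0^T|w_t|^2dt\Big),\\
dw_t=\Big(\p_{x''}b''\,w_t+\frac s2\Delta_{x'}b''\Big)dt+\sqrt\varkappa\,\p_{x'}b''\,dB_t,\qquad w_0=0.
\end{gather*}
Here $B$ is $d$-dimensional and the derivatives of $b$ are evaluated at $(t,\g_t)$.
\item[(2)] The diffusion $(W_t,\int_0^tW_r^3dr)$, which satisfies the weak H\"ormander condition everywhere, has no Onsager--Machlup Lagrangian. That is, there are no functions $L$ and $\Phi$ such that $K(\g)=\Phi(\g_T)\exp(-\int_0^TL(t,\g_t,\dot\g_t)dt)$ for all smooth skeletons.
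\end{enumerate}
\end{theorem}

Finally we consider the curves excluded from Theorem \ref{main}. The \emph{derived flag} is defined by $D^{(0)}=\mathrm{Span}\{\s_j\}$ and $D^{(j+1)}=D^{(j)}+[D^{(j)},D^{(j)}]$.

\begin{theorem}\label{deep}
Suppose that the $\s_j$ do not depend on time and that each $D^{(j)}$ has constant rank near $\g([0,T])$. Let $\nu$ be the least integer such that $\dot\g_t-b(t,\g_t)\in D^{(\nu)}$ for all $t$. If $\nu\ge2$, there is $C$ such that for small $\e$
\[
\exp(-C\e^{-2\nu})\le P_\e(\g)\le\exp(-\e^{-2\nu}/C).
\]
If there is no such integer, then $P_\e(\g)=0$ for small $\e$.
\end{theorem}

\begin{remark}
Suppose that the $\s_j$ are $g$-orthonormal, as in \eqref{TW}, and that $\g$ is a skeleton. Then $I_t=\lambda$, and Lemma \ref{eig} gives
\[
\beta_t=\frac12\sqrt{\lambda s}\ \tr\Big(\sum_{i<j}\C_t(\s_i,\s_j)\,\C_t(\s_i,\s_j)^T\Big)^{1/2}.
\]
So two skeletons are compared first through the size of the brackets along them. Their energies matter only if these terms agree. They do agree for left invariant $\s_j$ and $g$ on a Carnot group of step two. There, with $b=0$, Theorem \ref{OMth} gives $P_\e(\g)/P_\e(\tilde\g)\to\exp(\frac12\int|\tilde u|^2-\frac12\int|u|^2)$.
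\end{remark}

\begin{remark}
The exponent in Theorem \ref{deep} is not determined by the length of the brackets. In the free nilpotent group of rank $3$ and step $4$, the direction $[[\s_1,\s_2],[\s_1,\s_3]]$ costs $\e^{-4}$, while $[\s_1,[\s_1,[\s_1,\s_2]]]$ costs $\e^{-6}$.
\end{remark}

\begin{remark}
Unlike \cite{BCP1,BCP2}, we do not allow the rank of $\s$ to change along the curve. We do not identify the term of order $1/\e$ when $v_T\ne0$, nor the constant in Theorem \ref{deep}.
\end{remark}

\section{Exact asymptotics}\label{secmain}

In this section we prove Theorem \ref{main}. We often omit the index $t$, and $k$ stands for $k_t$. Constants do not depend on $\e$, which is small, and $\<x\>=(1+|x|^2)^{1/2}$.

\subsection{Rescaling of the diffusion}

Choose a smooth orthonormal frame along $\g$ adapted to $D_t\oplus E_t\oplus F_t$. Let $(x,y)\in\R^d\times\R^{n-d}$ be the corresponding normal coordinates at $\g_t$. The tube becomes $\{|x|^2+|y|^2<\e^2\}$. In this moving chart $X$ solves a Stratonovich equation with smooth fields $\tilde\s_1,\dots,\tilde\s_d$ and drift $\tilde\s_0$. At the origin $\tilde\s_j=\s_j(t,\g_t)\in\R^d$ for $j\ge1$, and the $y$-component of $\tilde\s_0$ is $-v$.

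Define a bilinear map $Q$ by letting $Q(\s_j;\cdot)$ be the linear part of the $y$-component of $\tilde\s_j$. Put $q(x,y)=\frac12Q(x;x)+Q(x;y)$. Since $\C(\s_i,\s_j)=Q(\s_j;\s_i)-Q(\s_i;\s_j)$, we have
\begin{equation}\label{gauge}
\tilde\s_j(y-q)=A_j(x)+O(|x|^2+|y|^2),\qquad j\ge1.
\end{equation}
Next we flatten the boundary. Fix a smooth function $r(\zeta)\ge\frac14$ of $|\zeta|^2$ such that $r=1-|\zeta|^2$ for $|\zeta|\le\frac12$, and $1-|\zeta|^2\le r\le1-|\zeta|^2/8$ for $|\zeta|\le2$. We set
\[
\eta=\frac{x}{\e\sqrt{r(y/\e)}},\qquad \zeta=\frac{y-q(x,y)}\e .
\]
The map $(x/\e,y/\e)\mapsto(\eta,\zeta)$ is smooth in $\e$ at $\e=0$, and it is a diffeomorphism on any fixed compact set for small $\e$. The closed tube is contained in $\{|\eta|\le1,\ |\zeta|\le2\}$, and all the estimates below are on this set. In $\{|\zeta|\le\frac14\}$ the boundary of the tube is $\{|\eta|=1\}$.

The generator of $(\eta_t,\zeta_t)$ is $\frac12\sum_{j\ge1}V_j^2+V_0$, where
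\[
V_j=\e^{-1}\alpha_j\cdot\p_\eta+\big(\alpha_j'-\e^{-1}v\,1_{j=0}\big)\cdot\p_\zeta
\]
and $\alpha_j,\alpha_j'$ are smooth in $(t,\eta,\zeta,\e)$. The substitution $(\eta,\zeta,\e)\to-(\eta,\zeta,\e)$ does not change $(x,y)$. So $\alpha_j$ is even and $\alpha'_j$ is odd under it. By \eqref{gauge}, for $j\ge1$ and $\e=0$,
\begin{equation}\label{alpha}
\alpha_j\cdot\p_\eta=r^{-1/2}e_j,\qquad \alpha_j'=r^{1/2}A_j(\eta)\in E,\qquad r=r(\zeta).
\end{equation}

Let $\tau_\e$ be the exit time from the tube. We work with the weighted laws
\[
\mu_t(U)=\E\big[e^{S_t}\,U(t,\eta_t,\zeta_t);\ t<\tau_\e\big],\qquad S_t=\frac{k_t\cdot\zeta_t}\e+\int_0^t\Big(\frac{I}{\e^2}+\frac{\beta}\e\Big)dt'.
\]
Put $\A=e^{-k\cdot\zeta/\e}\big(\p_t+\frac12\sum V_j^2+V_0\big)e^{k\cdot\zeta/\e}+I/\e^2+\beta/\e$. If $U$ is smooth and nonnegative on the boundary of the tube, It\^o's formula gives
\begin{equation}\label{ito}
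\mu_t(U)\le U(0,0,0)+\int_0^t\mu_{t'}(\A U)\,dt'.
\end{equation}
Equality holds if $U$ vanishes on the boundary.

The components of $\zeta$ in $E$ and $F$ live on different scales. We write
\[
\e=h^2,\qquad \zeta=(hz,\,h^2w)\in E\times F,\qquad \omega=\zeta/h=(z,\,hw).
\]

\begin{lemma}\label{exp}
One has $\e^2\A=h^4\p_t+L_0+hL_1+h^2L_2+h^3L_3$. The $L_i$ have order at most two in $(\p_\eta,\p_z,\p_w)$. Their coefficients are smooth functions of $(t,\eta,\zeta)$, and also of $h$ in the case of $L_3$. Moreover
\[
L_0=r^{-1}H(rk)-\Lambda(k),\quad L_1=(\nabla H(rk)-v)\cdot\p_z,\quad L_2=\frac r2\sum_j(A_j\cdot\p_z)^2+\beta+L_2',
\]
where $\nabla H$ is the gradient of \eqref{Hk} in $k$. The operator $L_2'$ contains no $\p_z$ and has order at most one in $\p_w$. At $\zeta=0$ it reverses the parity in $\eta$. The terms of $L_3$ of order two in $\p_w$ carry a factor $h$.
\end{lemma}

\begin{proof}
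Let $Y_j=\alpha_j\cdot\p_\eta+k\cdot\alpha_j'+h(\alpha'_j)^E\cdot\p_z+(\alpha_j')^F\cdot\p_w$. Since $I-k\cdot v=-\Lambda(k)$,
\[
\e^2\A=h^4\p_t+\frac12\sum_{j\ge1}Y_j^2-\Lambda(k)-hv\cdot\p_z+h^2\big(Y_0+\dot k\cdot\zeta+\beta\big).
\]
By \eqref{alpha}, for $j\ge1$,
\[
Y_j=r^{-1/2}(e_j+rk\cdot A_j)+hr^{1/2}A_j\cdot\p_z+h^2Y_j'+O(h^3),
\]
where $Y_j'$ contains no $\p_z$. At $\zeta=0$, $h=0$, the operator $Y_j'$ preserves the parity in $\eta$, while $e_j+k\cdot A_j$ and $Y_0$ reverse it. Now expand the squares. When $h\p_z$ acts on $r$ it produces a term $h^2\p_\zeta r$, which belongs to $h^2L_2'$ and vanishes at $\zeta=0$.
\end{proof}

\subsection{The key expansion}

We expand the coefficients in Lemma \ref{exp} to order four in $(\zeta,h)$, substitute $\zeta=(hz,h^2w)$, and collect powers of $h$:
\begin{equation}\label{Hi}
\e^2\A=h^4\p_t+\sum_{i=0}^4h^iH_i+h^5H_{\rm rem}.
\end{equation}
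The coefficients of $H_{\rm rem}$ are $O(\<\omega\>^5\<w\>^2)$. Indeed the Taylor remainder is $O(h^5\<\omega\>^5)$, and a monomial of degree $l\ge3$ in $w$ contains the factor $h^{2l}|w|^l\le h^5|w|^2|\omega|^{l-2}$. The coefficients of the $H_i$ are polynomials in $(z,w)$. With $J=H(k)-k\cdot\nabla H(k)$, we have
\begin{gather*}
H_0=H(k)-\Lambda(k),\qquad H_1=(\nabla H(k)-v)\cdot\p_z,\\
H_2=\frac12\sum_j(A_j\cdot\p_z)^2+|z|^2J+\beta+L_2'|_{\zeta=0}.
\end{gather*}
We need three more facts.
\begin{enumerate}
\item[(a)] $H_i$ has parity $(-1)^i$ under $z\to-z$.
\item[(b)] The coefficients of $H_0,\dots,H_3$ do not depend on $w$, and $H_2,H_3$ have order at most one in $\p_w$.
\item[(c)] The terms of $H_4$ which depend on $w$ are $|w|^2J$ and terms $w_lJ'$ or $w_lJ'\p_{w_{l'}}$, where $J'$ acts on $\eta$ alone.
\end{enumerate}
Fact (a) holds because $(h,z)\to(-h,-z)$ changes neither $\e$ nor $\zeta$. Facts (b) and (c) follow from Lemma \ref{exp}, because $r$ depends only on $|\zeta|^2=h^2|z|^2+h^4|w|^2$.

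Let $\f^*$ be the principal eigenfunction of the adjoint of $H(k)$, with $\int\f\f^*=1$, and let $\Pi U=\int U\f^*d\eta$. Both $\f$ and $\f^*$ are even. Let $RU$ be the solution of
\[
H_0RU=U-\f\,\Pi U,\qquad \Pi RU=0,\qquad RU=0\ \text{ on }|\eta|=1.
\]
By Hopf's lemma, every smooth function which vanishes on the sphere is $O(\f)$. We define the following operators in $(z,w)$, the sum being over ordered families of positive integers:
\[
\OO_p=\sum_{i_1+\dots+i_l=p}(-1)^{l-1}\,\Pi H_{i_1}RH_{i_2}\cdots RH_{i_l}\,\f .
\]
Since $\Pi\nabla H(k)\f=\nabla\Lambda(k)=v$, we have $\OO_1=0$ and $\Pi J\f=-I$. By parity $\Pi L_2'|_{\zeta=0}\f=0$. The formula for the second derivative of a simple eigenvalue then gives
\[
\OO_2=\tfrac12\tr(\Sigma\,\p_z^2)-I|z|^2+\beta .
\]
By \eqref{Ibeta}, this harmonic oscillator has top eigenvalue $0$, with normalized eigenfunction
\[
G(z)=\pi^{-m/4}(\det\Omega)^{1/4}\exp(-\tfrac12z\cdot\Omega z).
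\]
It is invertible on the functions $(\text{polynomial})\times G$ which are orthogonal to $G$. By (a), $\OO_3$ is odd in $z$. So $\OO_3(Gf)$ is orthogonal to $G$ for every $f=f(w)$, and we can define
\begin{equation}\label{defK}
\K_tf=\int G\,\Big[\big(\OO_4-\OO_3\OO_2^{-1}\OO_3\big)(Gf)+f\,\Pi\p_t(\f G)\Big]dz .
\end{equation}
By (b) and (c) this operator has the form
\begin{equation}\label{formK}
\K_t=\tfrac12\tr(\Gamma_t\,\p_w^2)+(M_tw+a_t)\cdot\p_w-I_t|w|^2-\ell_t\cdot w-c_t,
\end{equation}
with $\Gamma_t$ symmetric. This defines the coefficients in Theorem \ref{main}. If $m=0$, then $G=1$ and $\OO_3=0$.

We call a smooth function $f(t,w)$ \emph{admissible} if $f$ and all its $w$-derivatives are bounded, and their time derivatives are $O(\<w\>^2)$. We set $\Theta=e^{\<\omega\>}$. For a small $\kappa>0$, chosen in the next proof, let $\vartheta$ be a fixed smooth cut-off function of $h^\kappa\omega$. It has values in $[0,1]$, and equals $1$ for $|\omega|\le h^{-\kappa}$ and $0$ for $|\omega|\ge2h^{-\kappa}$. Then
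\begin{equation}\label{far}
\text{on }\{\vartheta\ne1\},\ \text{ every fixed power of }1/h\text{ is }o(h\Theta).
\end{equation}

\begin{lemma}\label{key}
For every admissible $f$ there is a smooth function $\Psi^f$ which vanishes on the boundary of the tube and satisfies
\[
|\Psi^f-\vartheta\f Gf|\le Ch^{3/4}\vartheta\f G,\qquad
\big|\A\Psi^f-\f G\,(\p_t+\K)f\big|\le Ch^{3/4}\<w\>^2G+h\Theta .
\]
\end{lemma}

\begin{proof}
Put $\psi_0=Gf$, $\psi_1=-\OO_2^{-1}\OO_3\psi_0$ and $\psi_3=\psi_4=0$. By \eqref{defK} there is a unique $\psi_2$ orthogonal to $G$ such that
\[
\OO_2\psi_2+\OO_3\psi_1+\OO_4\psi_0+\Pi\p_t(\f\psi_0)=G\,(\p_t+\K)f .
\]
By (c), the terms in this equation which contain $\p_tf$ or a power of $w$ are multiples of $G$. So they do not enter $\psi_2$. Define recursively
\[
\Psi_p=\f\psi_p-R\Big(\sum_{i=1}^pH_i\Psi_{p-i}+1_{p=4}\,\p_t\Psi_0\Big),\qquad 0\le p\le4,
\]
and $\Psi=\sum_ph^p\Psi_p$. For $p\le4$, the coefficient of $h^p$ in $\e^2\A\Psi$ is
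\[
\f\Big(\sum_{i=1}^p\OO_i\psi_{p-i}+1_{p=4}\,\Pi\p_t\Psi_0\Big).
\]
It is zero for $p\le3$, and it equals $\f G(\p_t+\K)f$ for $p=4$.

Each $\Psi_p$ is a finite sum of terms $\chi(t,\eta)\,P(z,w)\,G\,\p_w^\alpha f$. Here $\chi$ is smooth and vanishes on the sphere, and $P$ is a monomial. The monomial does not contain $w$ if $p\le3$, and has degree at most two in $w$ if $p=4$. Since $h|w|\le|\omega|$, the bound on $H_{\rm rem}$ gives
\[
|\Psi-\Psi_0|\le Ch\<\omega\>^N\f G,\qquad |\A\Psi-\f G(\p_t+\K)f|\le Ch\<\omega\>^N\<w\>^2G,
\]
for an integer $N\ge3$ which does not depend on $f$. Take $\kappa=1/(4N)$ and $\Psi^f=\vartheta\Psi$. The errors due to the cut-off are covered by \eqref{far}. The support of $\vartheta$ lies in $\{|\zeta|\le\frac14\}$, so $\Psi^f$ vanishes on the boundary of the tube.
\end{proof}

\subsection{A priori bounds}

We must integrate the errors in Lemma \ref{key} against $\mu_t$. They grow in $w$ and do not vanish on the boundary. We control them with a supersolution defined on the whole tube.

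\begin{lemma}\label{apriori}
There is $C$ such that, for $0<\varrho\le T/\e$,
\begin{gather}
\sup_{t\le T}\mu_t(\f\Theta)\le C,\qquad \int_0^T\mu_t\big(h^{1/2}\<w\>^2G+\Theta\big)\,dt\le C,\label{ap1}\\
\int_{T-\varrho\e}^T\mu_t(\Theta)\,dt\le Ce^\varrho\,\e.\label{ap2}
\end{gather}
\end{lemma}

\begin{proof}
\textsc{Step 1: near the center.} Let $\chi=-R1$, so that $H_0\chi=-1+\f\,\Pi1$. With $\Psi^1$ given by Lemma \ref{key} for $f=1$, set
\[
\Phi=\Psi^1+h^{9/2}\,\vartheta\chi\<w\>^2G .
\]
Then $\frac12\vartheta\f G\le\Phi\le2\f G$. By Lemma \ref{exp},
\[
\A\big(h^{9/2}\chi\<w\>^2G\big)=h^{1/2}\big(-1+\f\,\Pi1+O(h\<\omega\>^3)\big)\<w\>^2G .
\]
Moreover $\K1\le C-\frac12I\<w\>^2$, which absorbs the term containing $\f\,\Pi1$. Lemma \ref{key} and \eqref{far} give
\begin{equation}\label{Phi}
\A\Phi\le C\Phi-\tfrac12h^{1/2}\<w\>^2G+2h\Theta .
\end{equation}

\textsc{Step 2: far from the center.} Let $\f^r$, $\chi^r$ and $\pi^r$ be the functions $\f$, $\chi$ and $\nabla_k\f_{t,k}$, evaluated at $rk$ instead of $k$. Differentiation of the eigenvalue equation gives
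\[
\big(H(rk)-\Lambda(rk)\big)\pi^r=-\big(\nabla H(rk)-\nabla\Lambda(rk)\big)\f^r .
\]
For a constant $C_1\ge1$ we set
\[
\Xi=\f^r\Theta+hr\,\pi^r\cdot\p_z\Theta+C_1h^2\chi^r\Theta .
\]
All derivatives of $\Theta$ in $(z,w)$ are $O(\Theta)$, and those of $r$ are $O(h)$. Hence $\Xi$ is comparable to $\f\Theta$ for small $h$, and Lemma \ref{exp} gives
\begin{align*}
\e^2\A\Xi={}&\Big(\frac{\Lambda(rk)}r-\Lambda(k)\Big)\Xi+h\f^r\big(\nabla\Lambda(rk)-v\big)\cdot\p_z\Theta\\
&+C_1h^2r^{-1}\big(-1+O(\f)\big)\Theta+O(h^2+C_1h^3)\,\Theta .
\end{align*}
By convexity,
\[
\frac d{dr}\frac{\Lambda(rk)}r=\frac{rk\cdot\nabla\Lambda(rk)-\Lambda(rk)}{r^2}\ge\frac{-\Lambda(0)}{r^2}\ge\lambda_t .
\]
So the first term is at most $-\lambda_t|\zeta|^2\,\Xi/8$. The second is $O(h|\zeta|^2\Xi)$. We take $C_1$ large and then $h$ small. For some $c>0$ we obtain
\begin{equation}\label{Xi}
\A\Xi\le\e^{-1}\big[(C-c|\omega|^2)\,\Xi-\Theta\big].
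\end{equation}

\textsc{Step 3: conclusion.} Fix $t_1\le T$. For $t\le t_1$ put $\theta(t)=\e+e^{-(t_1-t)/\e}$ and $U=\Phi+\theta\Xi\ge0$. We have $\theta/\e\ge1$ and $\dot\theta\le\theta/\e$. On any fixed bounded set of $\omega$ we have $\Xi\le C\Phi$. Therefore \eqref{Phi} and \eqref{Xi} give
\[
\A U\le C\frac\theta\e\,U-\frac12h^{1/2}\<w\>^2G-\frac\theta{2\e}\,\Theta .
\]
Since $\int_0^{t_1}\theta/\e\le T+1$ and $U(0,0,0)\le C$, we can apply \eqref{ito} to $U\exp(-C\int_0^t\theta/\e)$ and get
\[
\mu_{t_1}(\Xi)+\int_0^{t_1}\mu_t\Big(h^{1/2}\<w\>^2G+\frac\theta\e\,\Theta\Big)dt\le C .
\]
This contains the three bounds.
\end{proof}

\subsection{The slow component}

\begin{lemma}\label{slow}
One has $\Gamma_t\ge0$, and with the process $w_t$ of Theorem \ref{main},
\[
\lim_{\e\to0}\mu_T(\f G)=\f_0(0)G_0(0)\,\E\exp\Big(-\int_0^T\big(I_t|w_t|^2+\ell_t\cdot w_t+c_t\big)dt\Big).
\]
\end{lemma}

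\begin{proof}
Let $f$ be admissible. By \eqref{ito}, Lemma \ref{key}, \eqref{far} and \eqref{ap1}, uniformly in $t$,
\begin{equation}\label{weak}
\mu_t(\f Gf)=\f_0(0)G_0(0)f(0,0)+\int_0^t\mu_{t'}\big(\f G(\p_t+\K)f\big)\,dt'+O(h^{1/4}).
\end{equation}
Take first $f=f(w)\ge0$ with compact support and equal to $(l\cdot w)^2$ near $0$. We apply \eqref{weak} to $f$ and then to $\K f$. Letting $\e\to0$ gives
\[
0\le t\,\f_0(0)G_0(0)\ l\cdot\Gamma_0l+O(t^2).
\]
Hence $\Gamma_0\ge0$. The operator $\K_t$ does not depend on the starting time. So the same argument, for the diffusion started from $\g_t$ at time $t$, gives $\Gamma_t\ge0$.

Now let $f$ be the Feynman--Kac solution of $(\p_t+\K)f=0$, $f(T,\cdot)=1$. It has the form $\exp(-\frac12w\cdot P_tw+p_t\cdot w+p^0_t)$, where
\[
-\dot P=2I\,\mathrm{Id}+PM+M^TP-P\Gamma P,\qquad P_T=0 .
\]
Since $I>0$ and $\Gamma\ge0$, this Riccati equation has a global solution, which is positive definite for $t<T$. Its eigenvalues are comparable to $T-t$, and $p_t=O(T-t)$. So $f$ is admissible, and \eqref{weak} with $t=T$ is the statement.
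\end{proof}

\subsection{The terminal layers}

It remains to replace the test function $\f G$ by $1$. We remove $G$ over a time of order $\e$, and then $\f$ over a time of order $\e^2$.

\begin{lemma}\label{layer}
As $\e\to0$, $\ \mu_T(\f)-\big(\int G_T\big)\,\mu_T(\f G)\to0$.
\end{lemma}

\begin{proof}
Write $\omega=(z,\omega')$. With coefficients frozen at time $T$, put
\[
Z_\tau(\omega)=e^{-I\tau|\omega'|^2}\Big(e^{\tau\OO_2}1-G\int G\Big),\qquad\text{so that}\quad \p_\tau Z=(\OO_2-I|\omega'|^2)Z .
\]
In coordinates which diagonalize $\Sigma$, and with $n_i=\Sigma_{ii}\Omega_{ii}$,
\[
e^{\tau\OO_2}1=\prod_i\Big(\frac{e^{n_i\tau}}{\cosh n_i\tau}\Big)^{1/2}\exp\Big(-\frac12\Omega_{ii}\tanh(n_i\tau)\,z_i^2\Big).
\]
Hence $\sup|Z_\tau|\to0$ as $\tau\to\infty$. For bounded $\tau$, all derivatives of $Z$ grow at most polynomially in $\omega$.

Fix $\varrho>0$. For $T-\varrho\e\le t\le T$, let $Z=Z_{(T-t)/\e}$ and $\tilde H_2=H_2+|\omega'|^2J$, and set
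\[
\Psi=\f Z-hRH_1(\f Z)-h^2R\big(\tilde H_2-H_1RH_1\big)(\f Z).
\]
By Lemma \ref{exp}, $\e^2\A=h^4\p_t+H_0+hH_1+h^2\tilde H_2+O(h^3\<\omega\>^3)$. In $\e^2\A\Psi$ the terms of order $1$ and $h$ cancel. The term of order $h^2$ is $h^2\f\,(\OO_2-I|\omega'|^2-\p_\tau)Z$, with coefficients at time $t$. It is $O(h^4\<\omega\>^2)$ because $T-t\le\varrho\e$. Using \eqref{far} we get
\[
|\A(\vartheta\Psi)|\le C_\varrho h^{-1}\Theta,\qquad |\vartheta\Psi-\f Z|\le C_\varrho h\,\f\Theta .
\]
By the equality case of \eqref{ito}, with \eqref{ap1} and \eqref{ap2},
\[
|\mu_T(\f Z_0)|\le|\mu_{T-\varrho\e}(\f Z_\varrho)|+C_\varrho h\le C\sup|Z_\varrho|+C_\varrho h .
\]
Let $\e\to0$ and then $\varrho\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) In the tube $S_t=\e^{-2}\int_0^tI+O(\e^{-1})$. The lower bound follows from Lemma \ref{slow}, since the limit there is positive. By \eqref{ap2} there is $t_*\in[T-\e,T-\e/2]$ with $\mu_{t_*}(1)\le C$. Since $P_\e(\g)\le\P(\tau_\e>t_*)$, the upper bound follows.

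(2) Now $k_T=0$. So we have to prove that $\mu_T(1)\to K(\g)$. Notice that $K_0=\f_0(0)G_0(0)\int G_T\int\f_T$. By Lemmas \ref{slow} and \ref{layer}, it suffices to show that
\[
\mu_T(\chi_0)\to0,\qquad \chi_0(\eta)=1-\f_T(\eta)\int\f_T .
\]

Fix $\varrho\ge1$. Start the process at a time $t\in[T-\e,T-\varrho\e^2]$ from a point $(\eta,\zeta)$ of the tube. Since $k_t=O(\e)$, the weight $\exp(S_{t+\varrho\e^2}-S_t)$ is bounded on the survival event. It equals
\[
\exp\big(\varrho\lambda_T+O(|\zeta_{t+\varrho\e^2}-\zeta|)+o(1)\big).
\]
By \eqref{alpha}, $\e V_j=r^{-1/2}e_j+O(\e)$ for $j\ge1$, and $\e^2V_0=O(\e)$. Consider the process $(\eta_{t+\e^2\tau},\zeta_{t+\e^2\tau})_{\tau\le\varrho}$, up to its exit from a fixed neighborhood of the rescaled tube. Its distance from
\[
\Big(\eta+r(\zeta)^{-1/2}\sum_j\s_j(T,\g_T)\,\e^{-1}(W^j_{t+\e^2\tau}-W^j_t),\ \zeta\Big)_{\tau\le\varrho}
\]
tends to zero in probability, uniformly in $(t,\eta,\zeta)$. The probability that a Brownian motion stays in a ball up to time $\varrho$ is continuous in the radius, uniformly in the starting point. For the unit ball it is at most $C\f(\eta)$. We obtain two uniform estimates:
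\begin{itemize}
\item for all starting points, the weighted survival probability is at most $C_\varrho\f(\eta)+o(1)$;
\item if $|\zeta|\le h^{1/2}$, the weighted expectation of $\chi_0$ on the survival event is $e^{\varrho H_0}\chi_0(\eta)+o(1)$, with $H_0$ taken at time $T$.
\end{itemize}
The first one, with $\varrho=1$ and \eqref{ap1}, gives $\mu_{t+\e^2}(1)\le C+\frac12\mu_t(1)$. Also $\mu_{t'}(1)\le C\mu_t(1)$ for $t\le t'\le t+\e^2$. Starting from $t_*$, we find $\mu_t(1)\le C$ on $[T-\e/2,T]$.

Finally we use the Markov property at time $T-\varrho\e^2$. The points with $|\zeta|>h^{1/2}$ contribute $o(1)$, by the first estimate and \eqref{ap1}. The second estimate then gives
\[
\limsup_{\e\to0}|\mu_T(\chi_0)|\le C\sup|e^{\varrho H_0}\chi_0| .
\]
At time $T$ the operator $H_0$ is self-adjoint, and $\chi_0$ is orthogonal to its ground state. So the right hand side tends to $0$ as $\varrho\to\infty$.
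\end{proof}

\section{The Onsager--Machlup functional}\label{secOM}

In this section $\g$ is a skeleton. So $k=0$, $I_t=\lambda_t$ and $\f^*=\f$.

\subsection{The first order H\"ormander condition}

\begin{proof}[Proof of Theorem \ref{OMth}]
There is no variable $w$, so $\K_t=-c_t$. Fix $t$. We apply the construction of Section \ref{secmain} also to the frozen generator $\SS_t$ and the constant curve $\g_t$, with the frame frozen at time $t$. Call $V$ the resulting constant $c$. By Theorem \ref{main} it has the stated characterization. We must prove
\begin{equation}\label{cV}
c_t=V+\tfrac12|u_t|^2+\tfrac12\dv\bar b(t,\g_t).
\end{equation}

Let $\Psi$ and $\hat\Psi$ be the functions of Lemma \ref{key} with $f=1$, for the original problem and for the frozen one. In the chart $(x,y)$ the original generator is $\SS_t+Y$, where $Y$ is $\bar b$ minus the velocity field of the chart. The chart is an isometry at the origin for every $t$, so its velocity field has zero divergence there. Hence
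\[
Y(0)=-\sum_ju^j\s_j,\qquad \dv Y(0)=\dv\bar b(t,\g_t).
\]
In the variables $(\eta,z)$, with $u\cdot e=\sum_ju^je_j$ and a linear map $N$,
\begin{equation}\label{Y}
\e^2Y=-h^2\,u\cdot e+h^3N\eta\cdot\p_z+O(h^4\<z\>^2).
\end{equation}
The time dependence of $q$ contributes only $O(h^5)\p_z$ to $\e^2\A$.

The two explicit terms in \eqref{Y} reverse the parity in $\eta$, while $H_1$ and $R$ preserve it. So $\OO_3$, and hence $\psi_1$ and $\Psi_1$, are the same in the two problems. Let $p$ be the linear form on $D_t$ with $p(\s_j)=u^j$. Then $H_0(p\f)=(u\cdot e)\f$. Therefore
\[
\Psi-\hat\Psi=\vartheta h^2\big(p(\eta)+P(z)\big)\f G+O(h^3\<z\>^CG)
\]
for a polynomial $P$. The same holds for the first derivatives in $(\eta,z)$.

Let $(\cdot,\cdot)$ be the scalar product for the Riemannian volume divided by $\e^dh^{3m}$. On the support of $\vartheta$ this measure is $(1+O(h))\,d\eta\,dz$. The operator $\SS_t$ is symmetric on functions which vanish on the boundary. We pair the equation for $\Psi$ in Lemma \ref{key} with $\hat\Psi$, pair the equation for $\hat\Psi$ with $\Psi$, and subtract:
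\[
V-c_t=(\hat\Psi,\p_t\Psi)+(\hat\Psi,Y\hat\Psi)+\big(\hat\Psi,Y(\Psi-\hat\Psi)\big)+o(1).
\]
The first term tends to $\frac12\p_t\iint\f^2G^2=0$. The second equals $-\frac12(\hat\Psi,\hat\Psi\dv Y)$ and tends to $-\frac12\dv\bar b(t,\g_t)$. Since $\int\f\,e_j\f=0$, the third tends to
\[
-\int\f\,(u\cdot e)(p\f)\,d\eta=-\tfrac12|u|^2 .
\]
This proves \eqref{cV}.
\end{proof}

\subsection{Additive noise}

\begin{proof}[Proof of Theorem \ref{add}]
(1) Here $m=0$ and $q=0$, and we use the constant frame. With $N=\p_{x'}b''$, Taylor's formula gives $H_1=H_3=0$ and
\begin{gather*}
H_0=\tfrac12\Delta+\lambda,\qquad H_2=-u\cdot\p_\eta+N\eta\cdot\p_w,\\
H_4=\tfrac12|w|^2\Delta+(\p_{x'}b'\,\eta)\cdot\p_\eta+\big(\p_{x''}b''\,w+\tfrac12\p^2_{x'}b''(\eta,\eta)\big)\cdot\p_w .
\end{gather*}
By \eqref{defK}, $\K=\Pi(H_4-H_2RH_2)\f$. The first part is
\[
\Pi H_4\f=-\lambda|w|^2-\tfrac12\dv_{x'}b'+\big(\p_{x''}b''\,w+\tfrac s2\Delta_{x'}b''\big)\cdot\p_w .
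\]
For the second part, put $\theta_i=-R(\eta_i\f)$. Since $R(\p_i\f)=\eta_i\f$, we have $-RH_2\f=(u\cdot\eta)\f+N\theta\cdot\p_w$. Moreover
\[
\int\eta_i\f\,\theta_l=\frac\varkappa2\delta_{il},\qquad \int\f\,\p_l\theta_i=\int R(\p_l\f)\,\eta_i\f=s\,\delta_{il}.
\]
The two terms containing $Nu\cdot\p_w$ cancel, and
\[
-\Pi H_2RH_2\f=-\tfrac12|u|^2+\tfrac\varkappa2\tr(NN^T\p_w^2).
\]
Now apply \eqref{Kg}.

(2) Choose $f_1\in C_c^\infty(0,T/2)$ with $\int f_1^3=0$ and $\int f_1\ne0$. Choose $f_2\in C_c^\infty(T/2,T)$ nonnegative and not zero. Write $K[f]$ for the constant of the skeleton $(\delta f(t),\delta^3\int_0^tf^3)$. The skeleton of $f_1$ is at rest at the origin after time $T/2$. So a Lagrangian would give
\[
K[f_1+f_2]\,K[0]=K[f_1]\,K[f_2].
\]
The energy factor in (1) satisfies this identity. For the Gaussian factor we have $w_t=3s\delta\int_0^tf+3\sqrt\varkappa\,\delta^2\int_0^tf^2dB$. Its logarithm is therefore
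\[
-9\lambda s^2\delta^2\int_0^T\Big(\int_0^tf\Big)^2dt+o(\delta^2).
\]
The cross term is a nonzero multiple of $\delta^2(\int f_1)\int_0^T\!\int_0^tf_2$. Hence the identity fails for small $\delta$.
\end{proof}

\section{Curves of higher depth}\label{secdeep}

We prove Theorem \ref{deep}. Since we only claim the order of the exponent, we may take $g$ Euclidean. All points lie in a fixed small neighborhood of the curve.

\subsection{Upper bound}

Let $\nu\ge2$. On some interval $[t_1,t_2]$ there is a smooth covector $\theta_t$ which annihilates $D^{(\nu-1)}_{\g_t}$ and satisfies $\theta_t(\dot\g_t-b(t,\g_t))=1$. After shortening the interval, Lemma \ref{jets} gives a smooth function $f(t,x)$ with
\[
f(t,\g_t)=0,\qquad d_xf(t,\g_t)=\theta_t,\qquad \s_jf=O(|x-\g_t|^\nu).
\]
In the tube we have $f=O(\e)$, $\p_tf+bf=-1+O(\e)$ and $\s_j^2f=O(\e)$. So, on the tube event, the martingale part of $f(t,X_t)$ increases by at least $(t_2-t_1)/2$ over $[t_1,t_2]$. Its quadratic variation is $O(\e^{2\nu})$. The exponential martingale inequality gives the upper bound.

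Suppose now that no $\nu$ exists. The last term of the flag is involutive, and at some time it does not contain $\dot\g-b$. By the Frobenius theorem there is a local function $f$ with $\s_jf=0$ and $df(\dot\g-b)\ne0$ at that time. In the tube, $f(X_t)-f(\g_t)$ is $O(\e)$, but its derivative stays away from zero on a fixed interval. Hence $P_\e(\g)=0$ for small $\e$.

\subsection{Lower bound}

We cut $[0,T]$ into intervals of length $\tau$, to be chosen of order $\e^{\nu+1}$. On each of them we ask the diffusion to make one move, chosen according to its current position.

\medskip
\textsc{Step 1: one move.} Let $r$ be small and $\tau\le r^3$. Start at $(t,x)$, and let $a\in D^{(0)}_x$ with $|a|\le r$. A \emph{move of size $r$} toward $a$ succeeds if $X$ stays in $B(x,2r)$ on $[t,t+\tau]$, the point $x'=X_{t+\tau}$ satisfies $|x'-x-a|\le r/8$, and
\begin{equation}\label{move}
|f(x')-f(x)-\tau\,bf(t,x)|\le C\Big(r\max_j\sup_{B(x,2r)}|\s_jf|+\tau r\Big)
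\end{equation}
for all polynomials $f$ of degree at most $\nu+1$ with coefficients bounded by $1$. We claim that, for a suitable $C$, the move succeeds with probability at least $\exp(-Cr^2/\tau)$.

Write $a=\sum u^j\s_j(x)$ with $|u|\le Cr$, and let $\mathbb Q$ be the law under which $W$ has drift $u/\tau$. Since $\sqrt\tau=o(r)$, the first two conditions hold with $\mathbb Q$-probability close to $1$. For \eqref{move} we use It\^o's formula, stopped at the exit from the ball. Let $S_f$ be the maximum in \eqref{move}.
\begin{itemize}
\item The added drift contributes at most $CrS_f$, and $b$ contributes $\tau\,bf(t,x)+O(\tau r)$.
\item By interpolation $|\s_j^2f|\le C(S_f/r+r)$ on the ball. So the It\^o correction is at most $C(rS_f+\tau r)$.
\item The restrictions of the $\s_jf$ to the ball lie in a space of bounded dimension. Apply Chebyshev's inequality to an Auerbach basis of this space for the supremum norm. With probability at least $3/4$, the martingale term is then at most $C\sqrt\tau S_f$ for all $f$ at once.
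\end{itemize}
So success has $\mathbb Q$-probability at least $1/2$. The relative entropy of $\mathbb Q$ is $|u|^2/(2\tau)$, and $r^2/\tau\ge1$. The claim follows from the entropy inequality.

\medskip
\textsc{Step 2: blocks of moves.} We prove the following by induction on $j\le\nu$.

\begin{quote}
$(B_j)$ There is $C_j$, and for each small $\rho$ an integer $N_j(\rho)\in[\rho^{-j}/C_j,C_j\rho^{-j}]$, with this property. Let $\tau\le\rho^{\nu+1}/C_j$ and $a\in D_x^{(j)}$ with $|a|\le\rho$. There is a strategy of exactly $N_j(\rho)$ moves, of sizes between $\rho/C_j$ and $\rho$, such that if all of them succeed, $X$ stays in $B(x,C_j\rho)$ and ends at a point $x'$ with $|x'-x-a|\le\rho/8$.
\end{quote}

Step 1 gives $(B_0)$. Assume $(B_j)$, and let $\Delta=N_j(\rho)\tau\le\rho^{\nu+1-j}$ be the duration of a block. We first derive two consequences.

The error transversal to $D^{(j)}$ is much smaller than $\rho$:
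\begin{equation}\label{transv}
\mathrm{dist}\big(x'-x-\Delta\,b(t,x),\ D_x^{(j)}\big)\le C\rho^2 .
\end{equation}
Indeed, let $\theta$ be a unit covector which annihilates $D^{(j)}_x$. Lemma \ref{jets} gives a polynomial $f$ of degree at most $j+1$, with $df(x)=\theta$ and $\s_lf=O(|\cdot-x|^{j+1})$. We sum \eqref{move} over the block. The total error is $O(\rho^{-j}\rho^{j+2}+\Delta\rho)=O(\rho^2)$, which proves \eqref{transv}.

Next, blocks can follow a discrete path. Let $y_0=x,y_1,\dots,y_p$ be points, attached to the times $t_i=t+i\Delta$, such that for some $L$
\begin{equation}\label{path}
p\le\frac L\rho,\qquad |y_{i+1}-y_i|\le\frac\rho4,\qquad \mathrm{dist}\big(y_{i+1}-y_i-\Delta\,b(t_i,y_i),\ D^{(j)}_{y_i}\big)\le L\rho^2 .
\end{equation}
From the current position $x_i$ we run a block toward the orthogonal projection of $y_{i+1}-x_i$ on $D^{(j)}_{x_i}$. We claim that if all the moves succeed, then
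\begin{equation}\label{follow}
|x_i-y_i|\le C'\rho,\qquad i\le p,
\end{equation}
where $C'$ depends on $L$ and $C_j$ but not on $\rho$. Let $\delta_i'$ and $\delta_i''$ be the lengths of the components of $x_i-y_i$ in $D^{(j)}_{y_i}$ and orthogonal to it. Suppose that $\delta_i'\le\rho/4$ and that \eqref{follow} holds at step $i$. Then the target has length at most $\rho/2+O(\rho^2)$, so the block is allowed. Moreover $\delta'_{i+1}\le\rho/8+O(\rho^2)\le\rho/4$. Since $b$ and $D^{(j)}$ are Lipschitz, \eqref{transv} and \eqref{path} give
\[
\delta''_{i+1}\le(1+C\rho)\,\delta_i''+C\rho^2,
\]
with $C$ independent of $C'$. Gronwall's lemma closes the induction and proves \eqref{follow}.

Now let $j<\nu$ and $a\in D_x^{(j+1)}$ with $|a|\le\rho$. Write $a=\rho\,(Y_0+\sum_l[Y_l,Y_l'])(x)$, with a bounded number of sections of $D^{(j)}$ which are bounded in $C^3$. Follow the flow of $Y_0$ for time $\rho$. Then, for each $l$, run $\lfloor1/\rho\rfloor$ times around the commutator square of $Y_l,Y_l'$ of side $\rho$. Each square produces the displacement $\rho^2[Y_l,Y_l']+O(\rho^3)$. The resulting curve is tangent to $D^{(j)}$ and has length at most a constant $L_0$. It stays within $C\rho$ of $x$ and ends at $x+a+O(\rho^2)$.

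Put $\rho'=\alpha\rho$ and cut this curve into $\lceil4L_0/\rho'\rceil$ arcs of equal length. Since $j<\nu$, a block at scale $\rho'$ lasts at most $\rho'^2$. So the endpoints of the arcs satisfy \eqref{path} at scale $\rho'$, with $L$ independent of $\alpha$. By \eqref{follow}, the final error is at most $C'\alpha\rho+O(\rho^2)$. We fix $\alpha\le\min(1,1/(16C'))$ and take $C_{j+1}$ large. This proves $(B_{j+1})$, with $N_{j+1}(\rho)=\lceil4L_0/\rho'\rceil N_j(\rho')$.

\medskip
\textsc{Step 3: conclusion.} Fix a small constant $c>0$. Choose an integer $p$ with $\Delta=T/p\in[c\rho/2,c\rho]$, and put $\tau=\Delta/N_\nu(\rho)$. Then $\tau$ is comparable to $\rho^{\nu+1}$, and $\tau\le\rho^{\nu+1}/C_\nu$. Since $\dot\g-b\in D^{(\nu)}$, the points $y_i=\g_{i\Delta}$ satisfy \eqref{path} with $j=\nu$. If all the $T/\tau$ moves succeed, then $\sup_t|X_t-\g_t|\le C\rho$ by \eqref{follow} and $(B_\nu)$. We take $\rho=\e/(2C)$. By Step 1 and the Markov property,
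\[
P_\e(\g)\ge\exp\Big(-C\,\frac{\rho^2}\tau\cdot\frac T\tau\Big)\ge\exp(-C\e^{-2\nu}).
\]
This completes the proof of Theorem \ref{deep}.\hfill$\square$

\appendix

\section{The principal eigenvalue}

The operator $H(k)$ in \eqref{Hk} is elliptic with smooth real coefficients on a ball. So its principal eigenvalue is real and simple, and it depends smoothly on $(t,k)$, as does the eigenfunction $\f_k$. By Hopf's lemma, the $k$-derivatives of $\log\f_k$ are smooth up to the boundary. Since $H(k)$ commutes with $\eta\to-\eta$, the function $\f_k$ is even.

\begin{lemma}\label{eig}
The function $\Lambda$ is even, its Hessian is positive definite, and $\nabla\Lambda$ is a diffeomorphism of $E$. If the $\s_j$ are orthonormal, then $\nabla^2\Lambda(0)=\frac s2\sum_{i<j}\C(\s_i,\s_j)\C(\s_i,\s_j)^T$.
\end{lemma}

\begin{proof}
The adjoint of $H(k)$ is $H(-k)$, so $\Lambda$ is even. Put $P_j=e_j\log\f_k+k\cdot A_j$. Then
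\begin{equation}\label{ric}
\Lambda(k)=\frac12\sum_j\big(e_jP_j+P_j^2\big),\qquad e_iP_j-e_jP_i=k\cdot\C(\s_i,\s_j).
\end{equation}
Let primes denote derivatives in $k$ along $l\in E$. The first identity gives
\[
\Lambda''=\f_k^{-1}\big(H(k)-\Lambda(k)\big)\big(\f_k(\log\f_k)''\big)+\sum_j(P_j')^2 .
\]
We integrate against $\f_k\f_k^*$, where $\f_k^*$ is the adjoint eigenfunction with $\int\f_k\f_k^*=1$. This gives $\Lambda''=\int\sum_j(P'_j)^2\f_k\f_k^*$. If this vanishes, the second identity gives $l\cdot\C(\s_i,\s_j)=0$ for all $i,j$, that is $l=0$.

Next, let $\chi$ be a smooth function with compact support in the ball, positive on $\{|\eta|\le\frac12\}$, with $\int\chi^2=1$. We integrate the first identity in \eqref{ric} against $\chi^2$ and get
\[
\Lambda(k)\ge\frac14\int\chi^2\sum_jP_j^2-C .
\]
Testing the second identity against a function supported in $\{|\eta|\le\frac12\}$ shows that this integral is at least $c|k|^2$. So $\Lambda$ is superlinear, and $\nabla\Lambda$ is a diffeomorphism.

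If the $\s_j$ are orthonormal, then $\f_0$ is radial and $\sum_jA_je_j\f_0=0$. Hence $(\log\f_k)'=0$ at $k=0$. Therefore $\Lambda''=\sum_j\int(l\cdot A_j)^2\f_0^2$, which is the stated formula.
\end{proof}

\section{Approximate first integrals}

\begin{lemma}\label{jets}
Let $D$ be a smooth distribution whose derived flag has constant ranks. Let $j\ge1$, and let $\theta$ be a covector at $x$ which annihilates $D^{(j-1)}_x$. There is a polynomial $f$ of degree at most $j$ such that $f(x)=0$, $df(x)=\theta$, and $Yf=O(|\cdot-x|^j)$ for every smooth section $Y$ of $D$. It can be chosen linear in $\theta$ and locally smooth in $x$.
\end{lemma}

\begin{proof}
For $j=1$ take $f$ affine. For $j\ge2$, apply the case $j-1$ to the distribution $D^{(1)}$. We get $f$ of degree at most $j-1$ with $Yf=O(|\cdot-x|^{j-1})$ for all sections $Y$ of $D^{(1)}$.

Take a local frame $(Y_i)$ of $D$, and affine coordinates centered at $x$ in which $Y_i(x)=\p_i$. Then $Y_if=p_i+O(|\cdot-x|^j)$, with $p_i$ homogeneous of degree $j-1$. The part of degree $j-2$ of $[Y_i,Y_l]f$ is $\p_ip_l-\p_lp_i$. It vanishes, because $[Y_i,Y_l]$ is a section of $D^{(1)}$. The Poincar\'e lemma, with the other coordinates as parameters, gives a homogeneous polynomial $f_1$ of degree $j$ with $\p_if_1=p_i$. Then $f-f_1$ has the required properties. Every step is linear in $\theta$ and smooth in $x$.
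\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} S. Aihara, A. Bagchi. On the Mortensen equation for maximum likelihood state estimation. \emph{IEEE Trans. Automat. Control} 44 (1999).
\bibitem{BCP1} V. Bally, L. Caramellino, P. Pigato. Diffusions under a local strong H\"ormander condition. Part I: density estimates. arXiv:1607.04542.
\bibitem{BCP2} V. Bally, L. Caramellino, P. Pigato. Diffusions under a local strong H\"ormander condition. Part II: tube estimates. arXiv:1607.04544.
\bibitem{BFM} V. Bally, B. Fern\'andez, A. Meda. Estimates for the probability that It\^o processes remain near a path. \emph{Stochastic Process. Appl.} 121 (2011).
\bibitem{BF} D. Borisov, P. Freitas. Asymptotics of Dirichlet eigenvalues and eigenfunctions of the Laplacian on thin domains in $\R^d$. \emph{J. Funct. Anal.} 258 (2010).
\bibitem{Ca} M. Capitaine. On the Onsager--Machlup functional for elliptic diffusion processes. \emph{S\'eminaire de Probabilit\'es XXXIV}, Springer, 2000.
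\bibitem{CG} M. Carfagnini, M. Gordina. On the Onsager--Machlup functional for the Brownian motion on the Heisenberg group. arXiv preprint.
\bibitem{FS} L. Friedlander, M. Solomyak. On the spectrum of the Dirichlet Laplacian in a narrow strip. \emph{Israel J. Math.} 170 (2009).
\bibitem{FK} T. Fujita, S. Kotani. The Onsager--Machlup function for diffusion processes. \emph{J. Math. Kyoto Univ.} 22 (1982).
\bibitem{Je} F. Jean. Complexity of nonholonomic motion planning. \emph{Internat. J. Control} 74 (2001).
\bibitem{LG} S. Liu, H. Gao. The Onsager--Machlup action functional for degenerate stochastic differential equations in a class of norms. \emph{Statist. Probab. Lett.} (2024).
\bibitem{Liu} W. Liu. An approximation algorithm for nonholonomic systems. \emph{SIAM J. Control Optim.} 35 (1997).
\bibitem{LZ} T. Lyons, O. Zeitouni. Conditional exponential moments for iterated Wiener integrals. \emph{Ann. Probab.} 27 (1999).
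\bibitem{OM} L. Onsager, S. Machlup. Fluctuations and irreversible processes. \emph{Phys. Rev.} 91 (1953).
\bibitem{PSV} G. Papanicolaou, D. Stroock, S. R. S. Varadhan. Martingale approach to some limit theorems. \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.
\bibitem{Pi} P. Pigato. Tube estimates for diffusion processes under a weak H\"ormander condition. arXiv:1412.4917.
\bibitem{SV} D. Stroock, S. R. S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. \emph{Proc. Sixth Berkeley Symp.}, vol. III, 1972.
\bibitem{TW} Y. Takahashi, S. Watanabe. The probability functionals (Onsager--Machlup functions) of diffusion processes. \emph{Stochastic Integrals}, Lecture Notes in Math. 851, Springer, 1981.
\end{thebibliography}

\end{document}
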